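\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[letterpaper,margin=1.02in]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\secat}{\operatorname{secat}}
\newcommand{\relcat}{\operatorname{relcat}}
\newcommand{\msecat}{\operatorname{Msecat}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\mathbf R\!\operatorname{Hom}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\newcommand{\D}{\mathcal D}
\newcommand{\DD}{\mathbb D}
\newcommand{\HH}{\mathcal H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\id}{\mathrm{id}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\title[A short proof of the Thom criterion]{A short proof of the Thom criterion for the sectional category of a section}
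\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55M30; Secondary 55P62}
\keywords{Sectional category, relative category, Thom morphism, Hess's theorem, Sullivan model}

\begin{document}
\begin{abstract}
Parent has shown that the module sectional category, sectional category
and relative category of a rationalized section coincide when a derived
self-intersection formula holds, and has proved this equality under each
of four hypotheses. We give a short proof of both theorems. One
adjunction replaces biduality, and one Koszul computation replaces the
explicit Thom cocycle. We also reprove the relative form of Hess's theorem
on which the original argument depends: a module retraction defines a
derivation, and projection onto its kernel is an algebra retraction.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Let $f:X\to Y$ be a section of a fibration. Three numbers measure how
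far $f$ is from a rational equivalence:
\begin{equation}\label{eq:three}
 \msecat(f_\Q)\leq\secat(f_\Q)\leq\relcat(f_\Q).
\end{equation}
In a Sullivan model the first is a question about modules, while the
other two are questions about algebras. When does the linear problem
decide the multiplicative ones? If $X$ is a point it always does, by a
theorem of Hess \cite{Hess}. For other bases, Parent \cite{ParentII}
proved the two theorems below, and our purpose is to prove them more
simply.

Spaces are simply connected and of finite rational type. We assume
throughout that $f$ is \emph{rationally retractive}, that is, $f_\Q$ has
a homotopy retraction. We fix one, call its homotopy fibre $F$, and let
$\varphi:R=A\otimes\Lambda W\to A$ be the corresponding split minimal
model of $f$, with kernel $I$. Write $\D(R)$ for the derived category
and $\DD M=\RHom_R(M,R)$.

\begin{maintheorem}[The Thom criterion \cite{ParentII}]\label{thm:A}
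Assume that $H^*(F;\Q)$ satisfies Poincar\'e duality in dimension $N$.
Let $\tau$ be a Thom morphism, meaning a generator of
$\Hom_{\D(R)}(A[-N],R)\cong\Q$, and let $e\in H^N(A)$ be the image of
$1$ under $\varphi\tau$. These three conditions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,itemsep=2pt]
\item the evaluation $\ev:I\Lt_R\DD I\to R$ lifts to $I$ in $\D(R)$;
\item the morphism $1_I\otimes\tau:I\Lt_RA[-N]\to I$ vanishes in $\D(R)$;
\item in $\D(R)$, the composite $\varphi\tau$ is the multiplication
$m_e:A[-N]\to A$ by $e$.
\end{enumerate}
When they hold, the invariants \eqref{eq:three} coincide, whether finite
or infinite.
\end{maintheorem}

\begin{maintheorem}[Four sufficient conditions \cite{ParentII}]\label{thm:B}
The invariants \eqref{eq:three} coincide in each of the following cases.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*,itemsep=3pt]
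\item $H^*(F;\Q)$ satisfies Poincar\'e duality in dimension $N$, and
there are integers $c\geq2$ and $0\leq n<N+c-1$ with $W^{<c}=0$ and
$H^{>n}(X;\Q)=0$.
\item The vector space $\pi_*(F)\otimes\Q$ is finite dimensional.
\item $X$ is a smooth manifold without boundary, and $f$ is a smooth
section of a smooth bundle whose fibre is a closed simply connected
manifold.
\item There are a relative Frobenius model $B\to S\xrightarrow{\pi}B$
\textup{(Section~\ref{subsec:strict})} and quasi-isomorphisms $R\to S$,
$A\to B$ that commute strictly with $\varphi$ and $\pi$.
\end{enumerate}
\end{maintheorem}

The original proof has three long components. Relative duality and the
biduality of $I$ are obtained by homological perturbation
\cite[Appendix~A]{ParentII}. For case (2), a Thom cocycle is built one
generator at a time, following Wakatsuki \cite{Wakatsuki}; see
\cite[Section~4 and Appendix~B]{ParentII}. Finally, an evaluation
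criterion and a relative form of Hess's theorem are imported from
\cite{ParentI}, where the construction of the algebra retraction takes
three sections. We assume none of these results. Both theorems will
follow from a criterion that has no duality hypothesis.

\begin{maintheorem}\label{thm:C}
Let $\DD\varphi:\DD A\to R$ be the dual of $\varphi$. The invariants
\eqref{eq:three} coincide whenever
\begin{equation}\label{eq:T}
 1_I\otimes\DD\varphi:I\Lt_R\DD A\longrightarrow I
 \quad\text{is zero in }\D(R).\tag{T}
\end{equation}
\end{maintheorem}

Two observations prove Theorem~\ref{thm:C}. First, if $I^m\to R$ is zero
in $\D(R)$, then $I^{m-1}\to R$ factors through $\DD\varphi$ by
adjunction. Multiplying by $I$ and using \eqref{eq:T} shows that
$I^m\to I$ is zero. Second, this vanishing gives a module retraction
$\eta$ of a model of $R/I^m$, and on a suitable model $1-\eta$ is a
derivation modulo $I^m$. Its eigenvalues on the fibre are positive, so
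projecting to eigenvalue zero gives an algebra retraction.

Apart from standard homological algebra and topology, we quote
Carrasquel-Vera's description of the invariants by the quotients $R/I^m$
\cite{CV} and Halperin's theorem on elliptic spaces \cite{Halperin}. Both
are also inputs to the original proof. Several ideas are borrowed. From
\cite{ParentII} we keep the projection property \eqref{eq:projection},
the degree count in case (1), the reduction to elliptic fibres and the
form of the length estimate in case (2), and the use of a tubular
neighbourhood and of an annihilator in cases (3) and (4).
Lemma~\ref{lem:shift} is the comparison behind the exponent shift of
\cite{ParentI}, and Proposition~\ref{prop:algebra} is the hard direction
of \cite[Theorem~3.1]{ParentI}; our proofs of these two are different.
The count of letters in the latter is the one showing that powers of
ideals are Golod \cite{HH}. Grading a model by eigenvalues goes back to
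Sullivan \cite[Section~12]{Sullivan}.

Section~\ref{sec:preliminaries} records a property of Sullivan's
cylinder. Sections~\ref{sec:criterion}, \ref{sec:thom} and
\ref{sec:four} prove Theorems~\ref{thm:C}, \ref{thm:A} and \ref{thm:B},
in that order.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Conventions and the split model}

We follow \cite{FHT} for commutative differential graded algebras
(CDGAs) over $\Q$ and their modules. The number $\secat(f)$ is the least
$n$ such that the $(n+1)$-fold fibrewise join $G_n(f)\to Y$ has a
homotopy section. For $\relcat(f)$, the composite of this section with
$f$ must be homotopic to the canonical map $X\to G_n(f)$ \cite{DEH}. For
$\msecat(f_\Q)$, a model of the join need only have a left inverse in
$\D(R)$ \cite{FGKV}.

Let $A$ be the minimal model of $X$, let $A\subset R=A\otimes\Lambda W$
be a minimal relative Sullivan model of the retraction, and let
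$\varphi:R\to A$ be a model of $f$ that is the identity on $A$.
Replacing each $w\in W$ by $w-\varphi(w)$ gives the \emph{split minimal
model}, in which
\[
 I=(W),\qquad dW\subset A^+W+I^2,\qquad
 I^m=A\otimes\Lambda^{\geq m}W.
\]
Both algebras have finite type and are generated in degrees at least
two, and $\Lambda W=\Q\otimes_AR$ is the minimal model of $F$. We regard
$A$-modules as $R$-modules through $\varphi$, and write
\[
 \iota_m:I^m\to R,\qquad o_m:I^m\to I,\qquad \iota=\iota_1
\]
for the classes of the inclusions in $\D(R)$. Since $R=A\oplus I$ as a
complex, $H(\iota)$ is injective.

A bounded below differential module over $A$ or $R$ that is free as a
graded module is semifree. Indeed, it has a basis consisting of pairs
$x,dx$ and of elements whose differentials have coefficients of degree at
least two. Put the pairs first and order the other elements by degree.
We use this without further comment.

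\subsection{The two quoted theorems}

\begin{theorem}[{Carrasquel-Vera \cite[Theorems~3.3(ii) and~3.6]{CV}}]\label{thm:CV}
Let $m\geq1$, and let $\bar\varphi:R/I^m\to A$ be induced by $\varphi$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item If $\msecat(f_\Q)\leq m-1$, then $R\to R/I^m$ has a left inverse
in $\D(R)$; equivalently, $\iota_m=0$.
\item Let $R\hookrightarrow G\xrightarrow{\zeta}R/I^m$ be a relative
Sullivan model of the projection. If some CDGA retraction $r:G\to R$
satisfies $\varphi r=\bar\varphi\zeta$, then $\relcat(f_\Q)\leq m-1$.
\end{enumerate}
\end{theorem}

The spaces in \cite{CV} are complexes of finite type. The proofs take
place in their Sullivan models, so finite rational type suffices.

\begin{theorem}[{Halperin \cite{Halperin}; see \cite[Propositions~32.10 and~38.3]{FHT}}]\label{thm:Halperin}
If $W$ and $H(\Lambda W)$ are finite dimensional, then $H(\Lambda W)$
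satisfies Poincar\'e duality and
$\dim W^{\mathrm{odd}}\geq\dim W^{\mathrm{even}}$.
\end{theorem}

\subsection{The cylinder}

Let $C=R\otimes\Lambda(sW\oplus dsW)$, with $|sw|=|w|-1$, be Sullivan's
cylinder on $R$ relative to $A$; compare \cite[Section~15(c)]{FHT}. The
\emph{weight} of a monomial is its number of letters from
$sW\oplus dsW$, and $p:C\to R$ is the projection to weight zero. Define
derivations $s$ and $\sigma$ of degree $-1$ by
\[
 s(w)=sw,\qquad \sigma(dsw)=sw,
\]
each being zero on $A$ and on the remaining generators. Then
$\sigma^2=0$, and $d\sigma+\sigma d$ is multiplication by the weight.
Hence \emph{a $\sigma$-stable subcomplex that is graded by weight is
acyclic in positive weights}. In particular $p$ is a quasi-isomorphism.

The derivation $L=ds+sd$ commutes with $d$, raises weight by one, and
kills $A$, $sW$ and $dsW$. Put $\dot w=Lw=dsw+s(dw)$. The letters of $W$
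in $dw$ have degree less than $|w|$, so $L$ is locally nilpotent. Thus
$\rho=e^L|_R:R\to C$ is an $A$-linear CDGA morphism with $p\rho=\id$.
Put $w'=\rho(w)$, and let $\fa=(W,W')$ be the differential ideal of $C$
generated by $I$ and $\rho(I)$.

\begin{lemma}\label{lem:cylinder}
As a graded algebra, $C=A\otimes\Lambda(W\oplus W'\oplus sW)$, and
$w'\equiv w+\dot w$ modulo $\fa\cdot sW$. For $m\geq1$, the differential
$R$-submodule $K_m=\fa^m+\sigma(\fa^m)$ is $\sigma$-stable and graded by
weight. It satisfies
\[
 \fa^m\subset K_m\subset\fa^{m-1},
\]
and $p:K_m\to I^m$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Since $s(dw)\in R\cdot sW$, we have $C=R\otimes\Lambda(sW\oplus\dot W)$
and $L\dot w\in L(R)\cdot sW\subset(\dot W)\cdot sW$. The ideal
$(\dot W)\cdot sW$ is therefore $L$-stable, and $w'\equiv w+\dot w$
modulo this ideal. By induction on degree, $W'$ can replace $\dot W$
among the free generators, and $\fa=(W,\dot W)$. As $W$ has weight zero
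and $\dot W$ has weight one, $\fa$ is graded by weight. So is $K_m$, and
the formulas for $\sigma^2$ and $d\sigma+\sigma d$ make it stable under
$\sigma$ and $d$. Its weight zero part is $p(\fa^m)=I^m$. Finally,
$\sigma(\fa^m)\subset\fa^{m-1}$ because $\sigma$ is a derivation.
\end{proof}

\subsection{The acyclic closure}

Put $P=C/(W)=A\otimes\Lambda(sW\oplus dsW)$. We make $P$ an $R$-algebra
through $\rho$, and drop the primes in $P$. By Lemma~\ref{lem:cylinder},
$P=R\otimes\Lambda sW$ as a graded algebra, so the projection
$\varepsilon:P\to A$ to weight zero is a semifree resolution over $R$.
The congruence in that lemma and the minimality of $R$ give
\begin{equation}\label{eq:closure}
 d(sw)-w\in R^+\otimes\Lambda^{\geq1}sW\qquad\text{in }P.
\end{equation}

\begin{lemma}\label{lem:shift}
For $m\geq2$, the inclusion $I^m\to I^{m-1}$ factors in $\D(R)$ through
the multiplication $I\Lt_RI^{m-1}\to I^{m-1}$.
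\end{lemma}
\begin{proof}
Both $\sigma$ and the weight pass to $P$. The image of $K_m$ in $P$ has
no weight zero part, so it is acyclic. It is an $A$-submodule lying
between $I^mP$ and $I^{m-1}P$, hence an $R$-submodule. Therefore
$P\otimes_RI^m\to P\otimes_RI^{m-1}$ is zero in $\D(R)$, and so is the
composite $I^m\to I^{m-1}\to A\Lt_RI^{m-1}$. Now use the triangle
$I\to R\to A$ tensored with $I^{m-1}$.
\end{proof}

\section{Equality without duality}\label{sec:criterion}

Theorem~\ref{thm:CV} leaves two tasks. We must pass from $\iota_m=0$ to
$o_m=0$, and then from $o_m=0$ to an algebra retraction. Only the first
uses \eqref{eq:T}.

\subsection{First stage: a nullhomotopy in the ideal}

Dualizing $I\to R\to A$ gives a triangle
\begin{equation}\label{eq:dual-triangle}
 \DD A\xrightarrow{\ \DD\varphi\ }R\xrightarrow{\ \DD\iota\ }\DD I .
\end{equation}

\begin{proposition}\label{prop:module}
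Assume \eqref{eq:T}, and let $m\geq2$. If $\iota_m=0$, then $o_m=0$.
\end{proposition}
\begin{proof}
The product $\iota\otimes\iota_{m-1}:I\Lt_RI^{m-1}\to R$ factors through
$\iota_m$, so it is zero. Its adjoint is $\DD\iota\circ\iota_{m-1}$. By
\eqref{eq:dual-triangle}, $\iota_{m-1}$ factors through $\DD\varphi$.
Then \eqref{eq:T} shows that $1_I\otimes\iota_{m-1}$, which is the
multiplication $I\Lt_RI^{m-1}\to I$, is zero. By Lemma~\ref{lem:shift},
$o_m$ factors through this multiplication.
\end{proof}

\subsection{Second stage: an algebra retraction}

\begin{proposition}\label{prop:algebra}
If $m\geq2$ and $o_m=0$, then $\relcat(f_\Q)\leq m-1$.
\end{proposition}
\begin{proof}
\emph{Step 1: two models of $R/I^m$.}
Put
\[
 E=C/\rho(I^m)C=R\otimes\Lambda^{<m}W'\otimes\Lambda sW,
 \qquad K=K_m/\rho(I^m)C\subset E,
\]
with $R$ acting through the inclusion $R\subset C$. For the other action,
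through $\rho$, the module $C$ is semifree and $p$ is a homotopy
equivalence. Tensoring with $I^m$ shows that $p:\rho(I^m)C\to I^m$ is a
quasi-isomorphism. Hence the induced map $\bar p:E\to R/I^m$ is a
quasi-isomorphism, and $K$ is acyclic by Lemma~\ref{lem:cylinder}.

Let $E_+=\ker(\bar\varphi\bar p)$. It contains the image of $\fa$, and
therefore $K$. The product $K\cdot K$ lies in the image of $\fa^{2m-2}$.
A word of $2m-2$ letters from $W$ and $W'$ has at least $m$ letters from
$W'$ or at least $m-1$ from $W$. Since also $2m-2\geq m$, we get
\begin{equation}\label{eq:products}
 K\cdot K\subset I^{m-1}E_+,\qquad K\cdot K\subset K .
\end{equation}
So $E'=R+K$ is a sub-CDGA of $E$. As $I^m\subset K$, the surjection
$\bar p:E'\to R/I^m$ has kernel $K$, and it too is a quasi-isomorphism.

\emph{Step 2: a derivation.}
The map $\bar p$ identifies $I\to E_+$ with $I\to I/I^m$ in $\D(R)$.
Because $o_m=0$, this morphism has a left inverse. Its cokernel
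$E_+/I=E/R$ is semifree, so there is a strict module retraction
$E_+\to I$. Extend it by the identity of $R$ to an $R$-linear cochain map
$\eta:E=R+E_+\to R$. Consider
\[
 \xi=\bar p\,(1-\eta):E'\longrightarrow I/I^m\subset R/I^m .
\]
This $R$-linear cochain map vanishes on $R$. It vanishes on $K\cdot K$
as well, since \eqref{eq:products} gives
$\eta(K\cdot K)\subset I^{m-1}\eta(E_+)\subset I^m$. Taking $x$ and $y$
in $R$ or in $K$, and using $\bar p(K)=0$, we find
\[
 \xi(xy)=\xi(x)\,\bar p(y)+\bar p(x)\,\xi(y).
\]

\emph{Step 3: its action on the fibre.}
Choose a minimal relative Sullivan model $\psi:G=R\otimes\Lambda Z\to E'$
of $R\subset E'$. Then $\zeta=\bar p\psi:G\to R/I^m$ is a surjective
quasi-isomorphism. The space $Z$ has finite type, and $Z=Z^{\geq2}$
because $R\to R/I^m$ is bijective in degrees at most three.

Lift $\xi\psi$ to an $R$-linear derivation $\theta$ of $G$, of degree
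zero, with $d\theta=\theta d$ and $\zeta\theta=\xi\psi$. This is done
along a Sullivan basis: the cocycle $\theta(dz)$ maps to $d\xi\psi(z)$,
so it has a primitive $\theta(z)$ mapping to $\xi\psi(z)$. The module map
$\theta-(1-\eta\psi)$ takes values in the acyclic module $\ker\zeta$, so
it is $R$-linearly nullhomotopic. Reduce modulo $R^+$, and note that
$\eta\psi$ then vanishes in positive degrees. Thus the derivation induced
by $\theta$ on $(\Lambda Z,\bar d)$ \emph{acts as the identity on
$H^+(\Lambda Z)$}.

\emph{Step 4: eigenvalues.}
Call a finite-dimensional space with an action of $\theta$
\emph{positive} if all its eigenvalues are positive integers. This
property passes to subspaces, quotients, extensions and, by the Leibniz
rule, products. We claim that $(\Lambda Z)^k$ is positive for all
$k\geq1$. Assume this below degree $k$. The coboundaries of degree $k$
are then positive, and so is $H^k(\Lambda Z)$ by Step~3. By minimality,
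$\bar d\bigl((\Lambda Z)^k\bigr)$ consists of sums of products of
elements of degrees between $2$ and $k-1$, so it is positive too. This
proves the claim.

Filtering by the degree of the coefficient in $R$ shows that $G/R$ is
positive in each degree. Since $\theta(R)=0$, we have
$G=R\oplus G_{>0}$, where $G_{>0}$ is the sum of the generalized
eigenspaces for positive eigenvalues. It is a differential ideal, because
$\theta$ is a derivation commuting with $d$. So the projection $r:G\to R$
is a CDGA retraction. Finally, $G_{>0}=\theta(G_{>0})$ and
$\bar\varphi\zeta\theta=\bar\varphi\xi\psi=0$. Hence
$\bar\varphi\zeta=\varphi r$, and Theorem~\ref{thm:CV}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By \eqref{eq:three} we may assume that $\msecat(f_\Q)=m-1$ is finite.
Then $\iota_m=0$ by Theorem~\ref{thm:CV}(a). If $m=1$, injectivity of
$H(\iota)$ gives $H(I)=0$, so $f_\Q$ is an equivalence and all three
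invariants vanish. If $m\geq2$, the two propositions give
$\relcat(f_\Q)\leq m-1$.
\end{proof}

\section{The Thom criterion}\label{sec:thom}

In this section $H^*(F;\Q)$ satisfies Poincar\'e duality in dimension
$N$. Duality is used once, to identify $\DD\varphi$ with the Thom
morphism.

\subsection{The Thom morphism}

The next lemma is a standard computation for Gorenstein spaces; compare
\cite{FHT88,FT}. Put $\HH=\Hom_R(P,R)$.

\begin{lemma}\label{lem:thom}
There is an isomorphism $\DD A\simeq A[-N]$ in $\D(A)$.
\end{lemma}
\begin{proof}
Since $\varphi|_A=\id$, the $A$-module $\DD A$ is $\HH$, with $A$ acting
through $A\subset R$. The filtration
$\HH_k=\Hom_R(P,A^{\geq k}\otimes\Lambda W)$ of $\HH=\HH_0$ is complete,
and
\[
 \HH_k/\HH_{k+1}=A^k\otimes\Hom_{\Lambda W}(\bar P,\Lambda W),
\]
where $\bar P=\Q\otimes_AP$ is a semifree resolution of $\Q$ over
$\Lambda W$. Poincar\'e duality gives a quasi-isomorphism of modules
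$\Lambda W\to\Hom_\Q(\Lambda W,\Q)[-N]$. Therefore
\[
 \Hom_{\Lambda W}(\bar P,\Lambda W)\simeq\Hom_\Q(\bar P,\Q)[-N]
 \simeq\Q[-N],
\]
and the cohomology of $\HH_k/\HH_{k+1}$ is $A^k$, placed in degree $N+k$.
As $A^1=0$, completeness gives $H^{N+1}(\HH_1)=0$. So a generator of
$H^N(\HH/\HH_1)$ lifts to a cocycle $t\in\HH$. The map $A[-N]\to\HH$,
$a\mapsto at$, is a quasi-isomorphism on each filtration quotient, and
hence a quasi-isomorphism.
\end{proof}

Restriction along $\varphi$ has right adjoint $\RHom_R(A,-)$, with counit
$\DD\varphi$ at $R$. The lemma thus gives
$\Hom_{\D(R)}(A[-N],R)\cong H^0(A)=\Q$, and identifies any Thom morphism
$\tau$ with this counit. In particular, \emph{condition \textup{(ii)} is
condition \eqref{eq:T}}, and for every $A$-module $M$ we have a bijection
\begin{equation}\label{eq:adjunction}
 \Hom_{\D(A)}(M,A[-N])\xrightarrow{\ \cong\ }\Hom_{\D(R)}(M,R),
 \qquad h\longmapsto\tau h.
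\end{equation}

Represent $\tau$ by a cochain map $t:P[-N]\to R$. Its restriction
$IP[-N]\to I$ represents $1_I\otimes\tau$. Since $\ker\varepsilon$ is
acyclic, we have
\[
 P/IP=A\oplus\Gamma,\qquad
 \Gamma=\ker\varepsilon/IP=A\otimes\Lambda^{\geq1}sW\simeq(I\Lt_RA)[1].
\]
The map $\varphi t$ factors through $(A\oplus\Gamma)[-N]$. Its first
component is $m_e$. Call the second $\bar t:\Gamma[-N]\to A$. Then
\begin{equation}\label{eq:test}
 \text{condition (iii) holds whenever $\bar t=0$ in $\D(R)$.}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:A}}

Theorem~\ref{thm:C} shows that (ii) gives the equality of the invariants.
It remains to prove the equivalences.

\emph{From \textup{(i)} to \textup{(ii)}.}
Let $\ev=\iota v$, and put $j=1_I\otimes\DD\iota:I\to I\Lt_R\DD I$. Then
$\iota vj=\ev\circ j=\iota$. As $H(\iota)$ is injective, $H(vj)$ is the
identity, so $vj$ is invertible. By \eqref{eq:dual-triangle},
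$j\circ(1_I\otimes\DD\varphi)=0$. This proves \eqref{eq:T}.

\emph{From \textup{(iii)} to \textup{(ii)}.}
Choose a homotopy from $\varphi t$ to $m_e\varepsilon$ and lift it along
the surjection $\varphi$. After changing $t$ by the resulting boundary,
$\varphi t=m_e\varepsilon$. Then $t$ maps $(\ker\varepsilon)[-N]$ into
$I$. Since $IP\subset\ker\varepsilon$, the morphism $1_I\otimes\tau$
factors through an acyclic module.

\emph{From \textup{(ii)} to \textup{(i)} and \textup{(iii)}.}
We first show that (ii) implies
\begin{equation}\label{eq:projection}
 \varphi\beta=0\qquad
 \text{for every $R$-module $M$ and every }\beta:I\Lt_RM\to R .
\end{equation}
Indeed, $\beta\otimes\tau$ factors through $1_I\otimes1_M\otimes\tau=0$.
It also equals $\tau\circ(\beta\otimes1_{A[-N]})$. By
\eqref{eq:adjunction}, $\beta\otimes1_A=0$ in $\D(A)$, and this morphism
is adjoint to $\varphi\beta$.

Taking $\beta=\ev$ proves (i). For (iii), note that $t$ maps the short
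exact sequence $IP\to\ker\varepsilon\to\Gamma$, shifted by $-N$, to
$I\to R\to A$. On the left it induces $1_I\otimes\tau=0$, and on the
right it induces $\bar t$. So the connecting morphism $A\to I[1]$ kills
$\bar t$, and $\bar t=\varphi\beta$ for some $\beta:\Gamma[-N]\to R$.
Since $\Gamma[-N]\simeq I\Lt_RA[1-N]$, we get $\bar t=0$ from
\eqref{eq:projection}. Now apply \eqref{eq:test}.\qed

\section{The four sufficient conditions}\label{sec:four}

We now prove Theorem~\ref{thm:B}. In the first two cases we show that
$\bar t$ vanishes and apply Theorem~\ref{thm:A}. In the last two we check
\eqref{eq:T} on cochains and apply Theorem~\ref{thm:C}.

\subsection{A bound on the dimension of the base}

In case (1), $\Gamma[-N]$ is a semifree $A$-module with a basis in
degrees at least $N+c-1>n$. The obstructions to constructing a
nullhomotopy of $\bar t$ along this basis lie in $H^{>n}(A)=0$. Hence
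$\bar t=0$, and \eqref{eq:test} applies.

\subsection{Fibres with finite total rational homotopy}

In case (2), $W$ is finite dimensional. By \eqref{eq:three} we may assume
that $\msecat(f_\Q)$ is finite, so that $\iota_m=0$ for some $m$. Since
$I^m$ is semifree over $A$, its inclusion in $R$ is $A$-linearly
nullhomotopic. Applying $\Q\otimes_A-$ shows that
$\Lambda^{\geq m}W\to\Lambda W$ is zero in cohomology. This inclusion is
bijective in large degrees, so $H(\Lambda W)$ is finite dimensional.

By Theorem~\ref{thm:Halperin}, the fibre satisfies Poincar\'e duality and
the next lemma applies. It provides a representative $t$ of $\tau$ with
$t(\Lambda^{\geq1}sW)\subset I$. Then $\bar t=0$, and \eqref{eq:test}
finishes case (2).

\begin{lemma}\label{lem:length}
Suppose that $\dim W^{\mathrm{even}}\leq\dim W^{\mathrm{odd}}<\infty$.
Every cohomology class of $\HH=\Hom_R(P,R)$ contains a cocycle $t$ with
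$t(\Lambda^qsW)\subset I^q$ for all $q\geq1$.
\end{lemma}
\begin{proof}
In each degree, $\HH$ is the product of its components
$\Hom(\Lambda^qsW,A^k\otimes\Lambda^jW)$. Put $\ell=k+j$. By
\eqref{eq:closure} and minimality, the differential of $\HH$ is
$\partial=\partial_0+\partial_1$, where
\begin{itemize}[leftmargin=*]
\item $\partial_0$ is induced by the Koszul differential $sw\mapsto w$;
it preserves $k$ and raises $j$ and $q$ by one;
\item $\partial_1$ raises $\ell$ by at least one, does not lower $j$, and
does not raise $q$.
\end{itemize}
The components with $j\geq q$ therefore form a subcomplex $\HH'$, and it
suffices to show that $\HH/\HH'$ is acyclic.

The Koszul complex $\bigoplus_{j,q}\Hom(\Lambda^qsW,\Lambda^jW)$ is a
tensor product with one factor for each basis element $w$. Each factor
has one-dimensional cohomology, spanned by $1\mapsto w$ if $w$ is odd and
by $sw\mapsto1$ if $w$ is even. So the $\partial_0$-cohomology lies in
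$j-q=\dim W^{\mathrm{odd}}-\dim W^{\mathrm{even}}\geq0$, and $\partial_0$
is exact on $\HH/\HH'$.

Order the pairs $(\ell,q)$ by increasing $\ell$, and then by decreasing
$q$. In a given degree only finitely many $q$ occur for each $\ell$,
because $\ell$ bounds the degree of the values and $|sw|\geq1$. Let $x$
be a nonzero cocycle of $\HH/\HH'$, with first nonzero component
$x_{\ell,q}$. The $(\ell+1,q+1)$ component of $\partial x$ is
$\partial_0x_{\ell,q}$, so $x_{\ell,q}=\partial_0y$ with $y$ of type
$(\ell-1,q-1)$. All components of $\partial_1y$ come after $(\ell,q)$,
so $x-\partial y$ begins later than $x$. Iterate. If the process does not
stop, then $\ell$ tends to infinity. In either case the sum of the
elements $y$ exists in the product and is a primitive of $x$.
\end{proof}

\subsection{Smooth sections and relative Frobenius models}\label{subsec:strict}

Condition \eqref{eq:T} makes sense for any surjection of CDGAs $S\to B$,
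with kernel $J$. Suppose that quasi-isomorphisms $R\to S$ and $A\to B$
form a commutative square with the two surjections. Then $S\Lt_R-$ is an
equivalence of tensor triangulated categories, so it preserves duals, and
it carries $I\to R\to A$ to $J\to S\to B$. The same holds for any such
square of surjections. We may therefore check \eqref{eq:T} on any
surjection joined to $\varphi$ by a chain of these squares.

It is enough to represent $\RHom_S(B,S)\to S$ by a strict module map
$M\to S$ \emph{whose image annihilates $J$}. In that case
$J\Lt_SM\to J$ factors through the zero map $J\otimes_SM\to J$.

\emph{Case \textup{(3)}.}
Take the bundle projection as the retraction. Its fibre is a closed
orientable manifold, of dimension $N$ say, so Lemma~\ref{lem:thom}
applies. Identify $X$ with $f(X)$, choose an open tubular neighbourhood
$U$, and put $V=Y\setminus X$. Let $S$ be the algebra of polynomial forms
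on the singular simplices that lie in $U$ or in $V$, and let
$S\to B=A_{PL}(U)$ be restriction. Both this surjection and $\varphi$ map
to $S\to A_{PL}(X)$ by squares of the above kind. For $\varphi$ this uses
homotopy lifting along the surjection $S\to A_{PL}(X)$.

The normal bundle of $X$ is orientable, as $X$ is simply connected.
Represent its Thom class by a cocycle of $A_{PL}(U)$ vanishing on
$U\cap V$, and extend it by zero to a cocycle $\omega\in S^N$. Elements
of $J$ vanish on $U$ and $\omega$ vanishes on $V$, so $J\omega=0$. Thus
multiplication by $\omega$ defines a strict map $B[-N]\to S$ whose image
annihilates $J$. The section meets each fibre transversally in one point,
so $[\omega]$ restricts to a nonzero top class of the fibre. Our map is
therefore nonzero in $\D(S)$. It is thus a Thom morphism and represents
$\RHom_S(B,S)\to S$. Hence \eqref{eq:T} holds.

\emph{Case \textup{(4)}.}
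A \emph{relative Frobenius model} consists of CDGA maps
$B\to S\xrightarrow{\pi}B$ with composite the identity, where $B$ is
connected and $S$ is finite semifree over $B$, and of a closed $B$-linear
map $\lambda:S\to B$ of degree $-N$. One requires that
$x\mapsto\lambda(x\cdot-)$ be an isomorphism of differential $S$-modules
$S\cong\Hom_B(S,B)[-N]$. It follows that
\[
 \Hom_S(-,S)\cong\Hom_B(-,B)[-N].
\]
A semifree resolution $P'\to B$ over $S$ is also semifree over $B$, so it
is a $B$-linear homotopy equivalence. Hence
$\Hom_S(B,S)\to\Hom_S(P',S)$ is a quasi-isomorphism. So
$\RHom_S(B,S)\to S$ is represented by the inclusion of
$\Hom_S(B,S)=\operatorname{Ann}_S(J)$, and \eqref{eq:T} holds. This
completes the proof of Theorem~\ref{thm:B}.\qed

\section{Two consequences and the remaining question}

The passage from (i) to \eqref{eq:T} in Section~\ref{sec:thom} did not
use Poincar\'e duality. So for any rationally retractive map, the three
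invariants agree as soon as evaluation lifts to $I$. This is the
evaluation criterion of \cite[Theorem~4.5 and Corollary~4.6]{ParentI}
without its biduality hypothesis. Also, $\iota_m=0$ always implies
$o_{m+1}=0$, by Lemma~\ref{lem:shift}. Proposition~\ref{prop:algebra}
then recovers the bound $\relcat(f_\Q)\leq\msecat(f_\Q)+1$ of
\cite[Theorem~1.3]{ParentI}.

Parent asks whether Poincar\'e duality of the fibre alone implies the
conditions of Theorem~\ref{thm:A}. The argument given here does not
decide that question.

\end{document}
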